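# Hard edge universality of Muttalib–Borodin ensembles: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved hard edge universality for Muttalib–Borodin ensembles with real parameter $\theta>0$ when the potential $V$ is real analytic and $xV''+V'>0$. We prove it for every continuous confining potential whose equilibrium density is asymptotic to a positive multiple of $x^{-1/(1+\theta)}$ at zero. No analyticity, convexity or one-cut assumption is needed. For potentials that are locally Hölder continuous with exponent $\theta/(1+\theta)$, we show that universality holds if and only if the equilibrium mass of $[0,x]$ is asymptotic to a positive multiple of $x^{\theta/(1+\theta)}$. This Hölder exponent cannot be lowered. We also obtain the limits of the biorthogonal polynomials at zero, and universality of the smallest particles at every inverse temperature $\beta>0$. The proofs rest on a nonlocal maximum principle and on stochastic monotonicity.

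## 1 Introduction

### 1.1 The model and the goal

Fix $\theta>0$ and $\alpha>-1$. Throughout, $V:[0,\infty)\to\mathbb R$ is continuous and $V(x)/\log x\to+\infty$ as $x\to\infty$. The Muttalib–Borodin ensemble [Mu, Bo] consists of particles $0<x_1<\dots<x_n$ with density proportional to
$$\Delta(x)\prod_j x_j^\alpha e^{-nV(x_j)},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta).\tag{1.1}$$

Borodin [Bo] found the limit of its correlation kernel at $0$ for $V(x)=x$. Kuijlaars and Molag [KM] conjectured that this limit is universal. The following cases are known.

- For $1/\theta\in\mathbb N$ it holds for real analytic, one-cut regular $V$ [KM, Mo]. One-cut regularity means that the equilibrium measure lives on one interval $[0,b]$, has a positive density with exponents $-1/(1+\theta)$ and $1/2$ at the endpoints, and satisfies a strict variational inequality beyond $b$.
- For real analytic $V$ with $xV''+V'>0$, it was proved by Wang and Zhang [WZ] for integer $\theta$, and by Wang [W] for real $\theta$. These papers also find the limits of the biorthogonal polynomials for analytic one-cut regular $V$.

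The condition $xV''+V'>0$ is restrictive: it forces $V$ to be increasing. Molag [Mo] remarks that the one-cut assumption is inessential in his setting, and asks whether analyticity can be relaxed. Our goal is to remove all these assumptions, for all $\theta>0$, and to characterize when Borodin's limit occurs.

### 1.2 Biorthogonal polynomials and the correlation kernel

Let $p_j,q_j$ be the monic polynomials of degree $j$, depending on $n$, with
$$\int_0^\infty p_j(x)q_k(x^\theta)x^\alpha e^{-nV(x)}dx=\kappa_j\delta_{jk}.$$
The ensemble (1.1) is determinantal, with kernel
$$K_n(x,y)=x^\alpha e^{-nV(x)}\mathcal K_n(x,y^\theta),\qquad \mathcal K_n(z,\zeta)=\sum_{j=0}^{n-1}\frac{p_j(z)q_j(\zeta)}{\kappa_j}.$$
The limits involve Wright's generalized Bessel function $J_{a,b}$:
$$J_{a,b}(z)=\sum_{j\ge0}\frac{(-z)^j}{j!\,\Gamma(a+bj)},\qquad
\mathcal K(z,\zeta)=\theta\int_0^1J_{\frac{\alpha+1}\theta,\frac1\theta}(zt)\,J_{\alpha+1,\theta}(\zeta t^\theta)\,t^\alpha dt .$$

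### 1.3 The hard edge conditions

Put
$$\gamma=\frac{\theta}{1+\theta},\qquad \tau=\min(1,\theta)>\gamma .$$
The equilibrium measure $\mu$ is the probability measure on $[0,\infty)$ that minimizes
$$-\frac12\iint\big(\log|x-y|+\log|x^\theta-y^\theta|\big)d\mu(x)d\mu(y)+\int V\,d\mu .$$
Write
$$S=\operatorname{supp}\mu,\qquad F(x)=\mu([0,x]),\qquad U(x)=\int\big(\log|x-y|+\log|x^\theta-y^\theta|\big)d\mu(y).$$
We use three conditions.

- **(D)** Near $0$, $\mu$ has a density $\psi(x)=d_1x^{\gamma-1}(1+o(1))$ with $d_1>0$.
- **(F$_A$)** $F(x)/x^\gamma\to A$ as $x\downarrow0$.
- **(H)** $V$ is $\gamma$-Hölder continuous on compact subsets of $[0,\infty)$.

Condition (D) is the part of one-cut regularity that concerns the origin. It implies (F$_A$) with $A=d_1/\gamma$. Condition (H) holds for every $V\in C^1[0,\infty)$.

### 1.4 Statement of main results

For $A\in(0,\infty)$ set
$$\rho=\frac{\pi A}{(1+\theta)\sin\frac{\pi}{1+\theta}},\qquad a_n=\theta^{-1}(\rho n)^{-1-1/\theta}.\tag{1.2}$$
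For $A=d_1/\gamma$ this is the constant $\rho$ of [W].

**Theorem 1.1.** *Assume (D), and let $A=d_1/\gamma$. Then, uniformly for $x,y$ in compact subsets of $[0,\infty)$,*
$$\lim_{n\to\infty}x^{-\alpha}a_nK_n(a_nx,a_ny)=\mathcal K(x,y^\theta),\tag{1.3}$$
*where the left side is extended to $x=0$ by continuity. Locally uniformly for $z\in\mathbb C$,*
$$\frac{p_n(a_nz)}{p_n(0)}\to\Gamma\Big(\frac{\alpha+1}\theta\Big)J_{\frac{\alpha+1}\theta,\frac1\theta}(z),\qquad
\frac{q_n(a_n^\theta z)}{q_n(0)}\to\Gamma(\alpha+1)J_{\alpha+1,\theta}(z).\tag{1.4}$$

**Theorem 1.2.**

1. *Assume (H), and let $A\in(0,\infty)$. Then (1.3) holds, uniformly on compact subsets of $[0,\infty)^2$, if and only if (F$_A$) holds. In that case (1.4) holds too.*
2. *For each $\eta\in(0,\gamma)$ there is a potential, $\eta$-Hölder on compact sets, that satisfies (F$_1$) but for which (1.3) fails for every $A$.*

The behaviour of the particles does not depend on the determinantal structure. For $\beta>0$ consider the density proportional to
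$$\Delta(x)^{\beta/2}\prod_jx_j^\alpha e^{-\beta nV(x_j)/2}.\tag{1.5}$$

**Theorem 1.3.** *For each $\theta,\alpha,\beta$ there is a random sequence $0<Z_1\le Z_2\le\cdots$, with $Z_j^\gamma/j\to1$ almost surely, that has the following property. Let $V$ satisfy (D) or (H), and let $A\in(0,\infty)$. Under (1.5),*
$$(An)^{1/\gamma}(x_1,\dots,x_k)\to(Z_1,\dots,Z_k)\quad\text{in distribution for every }k\tag{1.6}$$
*if and only if (F$_A$) holds.*

For slightly smoother potentials, including all $C^1$ and all analytic ones, this gives a dichotomy.

**Corollary 1.4.** *Let $V$ be $s$-Hölder on compact sets for some $s>\gamma$. Then (F$_A$) holds with $A=0$ if $0\notin S$, and with*
$$A=\frac{\gamma\sin^2\pi\gamma}{\pi^2}\int_0^\infty\frac{U(x)-U(0)}{x^{1+\gamma}}\,dx\in[0,\infty)\tag{1.7}$$
*if $0\in S$. If $A>0$, then (1.3), (1.4) and (1.6) hold. If $A=0$, then $n^{1/\gamma}x_1\to\infty$ in probability.*

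We do not obtain a rate of convergence, or the asymptotics of $p_n(0)$, $q_n(0)$ and $\kappa_n$. For analytic one-cut regular potentials, [W] gives these constants and a rate for the polynomials.

### 1.5 Related results

**Orthogonal polynomials.** For $\theta=1$ and a fixed measure, hard edge universality under weak assumptions goes back to Lubinsky [L]. Eichinger, Lukić and Woracek [ELW] found necessary and sufficient conditions. Those methods use the positive definiteness of the Christoffel–Darboux kernel, which is unavailable for $\theta\ne1$.

**General $\beta$.** For $\theta=1$ the sequence $Z$ is, up to a constant factor, the spectrum of the stochastic Bessel operator [RR]. Rider and Waters [RW] proved its universality for $\beta\ge1$ and polynomial $V$ with $V(x^2)$ uniformly convex. See [Kw] for quantitative results in that class with $\beta>0$. At the level of eigenvalues, Theorem 1.3 removes these restrictions on $V$.

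**Critical potentials.** For integer $\theta$, the transition that occurs when $d_1$ vanishes is studied in [WX].

### 1.6 Novelty of the paper

The earlier universality proofs for (1.1) use Riemann–Hilbert problems. We instead observe that, in the variable $\log x$, the inverse of the interaction is the generator of a symmetric jump process with an explicit positive kernel. It therefore satisfies a maximum principle. This yields a local law down to the scale of the first particle, with no knowledge of the shape of $S$.

Several ingredients have precedents. Deducing universality from rigidity and a comparison of conditional Gibbs measures is the scheme of Bourgade, Erdős and Yau [BEY]; see also [MS] for conditional measures of the Bessel process. Our comparison uses Preston's form of Holley's inequality [P]. Moving one particle to bound a weighted Lagrange polynomial is an idea used by Ameur [Am] for planar Coulomb gases. A maximum principle for Coulomb gases appears in [T].

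### 1.7 Organization of this paper

Section 2 inverts the interaction and collects facts about $\mu$. Section 3 proves the maximum principle, Section 4 the local law, and Section 5 the comparison. Section 6 proves the results of Section 1.4.

## 2 Preliminary definitions

We write $t^\pm=\max(\pm t,0)$. Positive constants $c,C$ may change from line to line. They never depend on $n$ or on the particle configuration.

### 2.1 The interaction and its inverse

Let $g(t)=\log|1-e^t|+\log|1-e^{\theta t}|$, so that
$$\log|x-y|+\log|x^\theta-y^\theta|=g(\log x-\log y)+(1+\theta)\log y .$$
The function $g(t)-2\log|t|$ is smooth on $\mathbb R$, $g(t)=O(e^{\tau t})$ as $t\to-\infty$, and
$$g(t)\le(1+\theta)t^+,\qquad |g'(t)|\le C(1+|t|^{-1})e^{-\tau t^-}.\tag{2.1}$$
The classical integral $\int_0^\infty\log|1-x|\,x^{-s-1}dx=\frac\pi s\cot\pi s$ gives, for $0<\Re s<\tau$,
$$\hat g(s):=\int_{\mathbb R} g(t)e^{-st}dt=\frac{\pi\sin(\pi s/\gamma)}{s\,\sin(\pi s)\sin(\pi s/\theta)}.\tag{2.2}$$
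In particular $\hat g(\gamma)=0$. Define
$$\Pi(t)=\frac{\gamma^2}{\pi^2}\sum_{j\ge1}j\sin^2(\pi j\gamma)\,e^{-j\gamma|t|},\qquad
\mathcal Lf(u)=\frac12\int_{\mathbb R}\big(f(u+t)+f(u-t)-2f(u)\big)\Pi(t)\,dt .$$
The first term of the series and the bound $\sin^2\le1$ give
$$ce^{-\gamma|t|}\le\Pi(t)\le C(1+t^{-2})e^{-\gamma|t|}.\tag{2.3}$$
Since $\mathcal L$ annihilates affine functions, (2.3) implies
$$|\mathcal Lf(u)|\le C_fe^{-\gamma|u|}\quad\text{if $f$ is smooth and $f''$ has compact support.}\tag{2.4}$$
Let $\mathcal F$ be the set of smooth functions that vanish near $+\infty$ and are constant near $-\infty$.

**Lemma 2.1.** *Let $\sigma$ be a finite signed measure on $\mathbb R$ with finite first moment. For $f\in\mathcal F$ and $M\in\mathbb R$,*
$$\int f\,d\sigma=\int\big(g*\sigma(u)-M\big)\mathcal Lf(u)\,du .$$

*Proof.* Let $0<\Re s<\gamma$ and $z=s/\gamma$. Termwise integration gives
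$$\int(\cosh st-1)\Pi(t)dt=\frac{2\gamma z^2}{\pi^2}\sum_{j\ge1}\frac{\sin^2\pi j\gamma}{j^2-z^2}
=\frac{\gamma z\sin(\pi\gamma z)\sin(\pi(1-\gamma)z)}{\pi\sin\pi z}=\frac1{\hat g(s)}.$$
Here we used the Fourier series
$$\sum_{j\ge1}\frac{\cos jx}{j^2-z^2}=\frac1{2z^2}-\frac{\pi\cos z(\pi-x)}{2z\sin\pi z}$$
at $x=0$ and $x=2\pi\gamma$.

Hence $\int\mathcal Lf(u)e^{su}du=\hat g(s)^{-1}\int f(u)e^{su}du$. The continuous functions $f(v)$ and $\int g(u-v)\mathcal Lf(u)du$ therefore have the same two-sided Laplace transform, so they are equal. Integrate this identity against $\sigma$; Fubini's theorem applies by (2.4). Finally $\int\mathcal Lf=0$, again by Fubini's theorem. ∎

### 2.2 Properties of the equilibrium measure

We use the following facts from [BLTW, Proposition 2.2]. The minimizer $\mu$ exists, is unique, and has compact support and finite logarithmic energy. In particular it has no atoms. For some constant $\ell$, we have $U\ge V+\ell$ on $S$, and $U\le V+\ell$ quasi-everywhere, hence almost everywhere. These two inequalities characterize $\mu$ among compactly supported probability measures of finite energy.

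**Lemma 2.2.**

1. *$U$ is finite and continuous on $[0,\infty)$, and $U\le V+\ell$ with equality on $S$. On the closure of each component of $[0,\infty)\setminus S$, $U$ is a concave function of $x^\tau$.*
2. *Let $0<\eta<\tau$. If a compactly supported finite measure has a density $\le Cx^{\eta-1}$ near $0$ (respectively, everywhere), then its potential $U$ is $\eta$-Hölder near $0$ (respectively, everywhere).*
3. *If $V$ is $\gamma$-Hölder near $0$ and (F$_A$) holds with $A>0$, then $V(x)-V(0)=o(x^\gamma)$.*

*Proof.* (1) The average of $\log|\cdot|$ over an interval centred at $t$ is at least $\log|t|-C$. By Fatou's lemma, for $x>0$ the value $U(x)$ is at most the lower limit of the averages of $U$ around $x$. So $U\le V+\ell$ on $(0,\infty)$, with equality on $S\setminus\{0\}$.

For $r\ge1$ the function $t\mapsto\log|t^r-y|$ is concave on each side of its singularity. This gives the concavity. Concavity bounds $U$ from below in each gap of $S$, and $V+\ell$ bounds it from above. Thus $U$ is continuous on $(0,\infty)$.

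Continuity at $0$ is clear if $0\notin S$. If $0\in S$, it is not isolated in $S$, and the same argument gives $U(0+)=V(0)+\ell$. Also $U(0)\ge V(0)+\ell$, so $\log y\in L^1(\mu)$ and
$$U(e^u)-U(0)=\int g(u-\log y)\,d\mu(y).\tag{2.5}$$
By dominated convergence, the average of (2.5) over $[u-1,u]$ tends to $0$ as $u\to-\infty$. Hence $U(0+)=U(0)$.

(2) Let $0\le x'<x$ and $h=\log(x/x')$. By (2.5), the part of the measure that obeys the density bound contributes to $|U(x)-U(x')|$ at most
$$Cx^\eta\int|g(t)-g(t-h)|e^{-\eta t}dt\le Cx^\eta\min(h,1)^\eta\le C(x-x')^\eta .$$
Indeed, the integral is bounded, and is $O(h\log(1/h))$ for small $h$. A part supported away from $0$ contributes a function that is $\tau$-Hölder near $0$.

(3) Put $V_t(\xi)=t^{-\gamma}(V(t\xi)-V(0))$ and define $U_t$ likewise. As $t\to0$, the family $V_t$ is precompact for locally uniform convergence on $[0,\infty)$. By (F$_A$), $0\in S$ and the gaps $(x',x'')$ of $S$ satisfy $x''/x'\to1$ near $0$. Part (1) then gives $U_t-V_t\to0$ locally uniformly.

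For $f\in C_c^\infty(\mathbb R)$ let $G(v)=\int f(u)g(u-v)du$, so that $|G'(v)|\le Ce^{-\tau v^+}$. By (2.5) and dominated convergence,
$$\int f(u)U_t(e^u)du=-\int G'(v)\,t^{-\gamma}F(te^v)\,dv\to A\gamma\,\hat g(\gamma)\int f(u)e^{\gamma u}du=0 .$$
So every limit point of $V_t$ is zero. ∎

By parts (1) and (2), condition (D) implies that $V$ is $\gamma$-Hölder near $0$.

## 3 A two-sided maximum principle

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. By (2.4) there is $C_0>0$ with $|\mathcal L\chi_0(u)|\le C_0e^{-\gamma|u|}$.

**Lemma 3.1.** *Let $\sigma_\pm$ be finite positive measures on $\mathbb R$ with finite first moments. Suppose that $D=g*(\sigma_+-\sigma_-)$ is uniformly continuous and $\limsup_{|u|\to\infty}|D(u)/u|<B$. Let $M,a,u_0\in\mathbb R$, $\Lambda\ge1$ and $E\ge0$, and assume that*
$$\begin{aligned}
D(u)-M&\le\Lambda+B|u-u_0|+E\mathbf 1_{u>a+1}&&\text{on }\operatorname{supp}\sigma_-,\\
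M-D(u)&\le\Lambda+B|u-u_0|+E\mathbf 1_{u>a+1}&&\text{on }\operatorname{supp}\sigma_+,\\
\sigma_-(du)&\ge C_0Ee^{\gamma(u-a)}du&&\text{on }(-\infty,a+1].
\end{aligned}$$
*Then for $f\in\mathcal F$, with $C_f$ depending only on $f$ and $\theta$,*
$$\Big|\int f(u-u_0)\,d(\sigma_+-\sigma_-)(u)\Big|\le C_f\big(\Lambda+B+Ee^{\gamma(u_0-a)}\big).$$

*Proof.* Translate so that $u_0=0$. Put $\chi=\chi_0(\cdot-a)$, and fix a smooth $\varphi\ge|u|$ that equals $|u|$ for $|u|\ge1$.

Convolve $\sigma_\pm$ and $D$ with an even mollifier of small radius. It suffices to prove the estimate uniformly for these mollifications, so we keep the same notation. Now $\sigma_\pm$ are smooth functions, and $\mathcal LD=\sigma_+-\sigma_-$ by Lemma 2.1. With $\Lambda'=\Lambda+1$, uniform continuity gives
$$\pm(D-M)\le\Lambda'+B\varphi+E\chi\ \text{ on }\operatorname{supp}\sigma_\mp,\qquad
\sigma_-\ge E\,\mathcal L\chi\ \text{ on }(-\infty,a].\tag{3.1}$$
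If $E>0$, then also $(-\infty,a]\subset\operatorname{supp}\sigma_-$. By Lemma 2.1 and (2.4), it is enough to find $M'$ with
$$\int|D-M'|e^{-\gamma|u|}du\le C(\Lambda+B+Ee^{-\gamma a}).\tag{3.2}$$
Note that $\int\chi e^{-\gamma|u|}du\le Ce^{-\gamma a}$.

Each of the functions
$$G_1=B\varphi-D,\qquad G_2=B\varphi+D,\qquad G_3=B\varphi+D+E\chi$$
attains its minimum, at a point $v_k$ say. By (2.3),
$$\mathcal LG_k(v_k)\ge ce^{-\gamma|v_k|}\int\big(G_k(u)-G_k(v_k)\big)e^{-\gamma|u|}du .$$
Suppose $\mathcal LG_k(v_k)\le B\mathcal L\varphi(v_k)$ for some $k$. Then the last integral is at most $CB$ by (2.4), and (3.2) follows. So we may assume $\mathcal LG_k(v_k)>B\mathcal L\varphi(v_k)$ for $k=1,2,3$.

For $k=1$ this gives $\sigma_-(v_1)>0$. Using (3.1) at $v_1$, we get $D\le M+\Lambda'+B\varphi+E$ everywhere. When $E>0$, (3.1) applies directly on $(-\infty,a]$. In all cases,
$$D\le M+\Lambda'+B\varphi+E\chi\quad\text{on }\mathbb R .$$

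For $k=2$ we get $\sigma_+(v_2)>0$, hence $G_2\ge M-\Lambda'-E$ everywhere.

If $v_3\ge a$, then $G_3(v_3)=G_2(v_3)+E\ge M-\Lambda'$. If $v_3<a$, then $\sigma_+(v_3)>\sigma_-(v_3)-E\mathcal L\chi(v_3)\ge0$, and (3.1) again gives $G_3(v_3)\ge M-\Lambda'$.

Thus $|D-M|\le\Lambda'+B\varphi+E\chi$ on $\mathbb R$, which implies (3.2). ∎

## 4 The local law at the hard edge

In Sections 4 and 5, $V$ satisfies (D) or (H). We consider the density (1.5) for $m$ particles, where $m=n$ or $m=n-1$. Put
$$\xi_j=n^{1/\gamma}x_j,\qquad N(\xi)=\#\{j:\xi_j\le\xi\},\qquad F_n(\xi)=nF(n^{-1/\gamma}\xi),$$
$$\Xi_n=1+\int_1^\infty F_n(\xi)\,\xi^{-1-\tau}d\xi .$$

**Proposition 4.1.** *There are $X<\infty$, numbers $\varepsilon_n\to0$, and random variables $T=T_n\ge1$ with $\mathbb Ee^T\le5$, such that $\mathbb P(x_m>X)\to0$ and the following holds on $\{x_m\le X\}$ for large $n$. For all $q>1$ and $\xi\ge1$,*
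$$F_n(\xi/q)-C_qR(\xi)\le N(\xi)\le F_n(q\xi)+C_qR(\xi),\tag{4.1}$$
*where $R(\xi)=T+\log\Xi_n+\log\xi+\varepsilon_n\xi^\gamma$. Under (H) one can take $\varepsilon_n=0$.*

### 4.1 Confinement and logarithmic coordinates

The quantity $\log|x-y|+\log|x^\theta-y^\theta|-(1+\theta)\log(1+y)$ is at most $(1+\theta)\log(1+x)$. Its average over $x\in[1,2]$ is at least $-C$, uniformly in $y$. By Jensen's inequality, the conditional density of one unordered particle given the others is at most
$$x^\alpha\big(C(1+x)^{1+\theta}e^{-V(x)}\big)^{\beta n/2}.$$
By the growth of $V$, we can fix $X$ with $S\subset[0,X]$ and $\mathbb P(x_m>X)\to0$.

Let $u_j=\log\xi_j$, and let $\nu$ be the image of $n\mu$ under $x\mapsto\log(n^{1/\gamma}x)$. Set
$$Q(u)=n\big(V(n^{-1/\gamma}e^u)+\ell-U(0)\big),\qquad P(u)=\sum_jg(u-u_j),\qquad P_i(u)=\sum_{j\ne i}g(u-u_j).$$
By Lemma 2.2 and (2.5), $\nu$ has a finite first moment, $g*\nu$ is uniformly continuous, and
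$$g*\nu\le Q,\quad\text{with equality on }\operatorname{supp}\nu.\tag{4.2}$$

Let $\omega(u)$ be the oscillation of $Q$ on $[u-e^{-|u|},u+e^{-|u|}]$. The image of this interval under $\exp$ has length at most $3$. Hence, for $u\le\log(n^{1/\gamma}X)$ and large $n$,
$$\omega(u)\le C+n\varepsilon_n\mathbf 1_{u>a+2},\qquad a=\log(n^{1/\gamma}\delta).\tag{4.3}$$
Under (H) we take $\varepsilon_n=0$ and $\delta=1$. Otherwise (D) holds, and we fix $\delta$ so that $V$ is $\gamma$-Hölder and $\psi(x)\ge d_1x^{\gamma-1}/2$ on $(0,e^3\delta]$. In that case $\varepsilon_n$ is the modulus of continuity of $V|_{[0,X+1]}$ at distance $3n^{-1/\gamma}$.

Finally put
$$\Theta=1+\sum_je^{-\tau u_j^+},\qquad h(v)=\Theta e^{\tau v^+},\qquad s(v)=\frac{e^{-|v|}}{h(v)},\qquad W(v)=[v-s(v),v+s(v)].$$
Then
$$\sum_je^{-\tau(u_j-v)^+}\le h(v),\qquad \sum_j\frac1{h(u_j)}\le1.\tag{4.4}$$

### 4.2 Moving one particle

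**Lemma 4.2.** *There is a random $T\ge1$ with $\mathbb Ee^T\le5$ for which the following holds. With $\lambda(v)=T+\log\Theta+|v|+\omega(v)$, for all $i$ and all $v\in\mathbb R$,*
$$\max_{W(v)}(P_i-Q)\le(P_i-Q)(u_i)+C\big(\lambda(v)+|u_i|\big),\tag{4.5}$$
$$\min_{j\ne i}|u_i-u_j|\ge e^{-C\lambda(u_i)}.\tag{4.6}$$

*Proof.* Label the particles in random order. Replacing $u_i$ by $v$ multiplies their joint density by
$$Y_i(v)=\exp\Big(\tfrac\beta2\big[(P_i-Q)(v)-(P_i-Q)(u_i)\big]+(\alpha+1)(v-u_i)\Big).$$
Define $T$, which is symmetric in the particles, by
$$e^T=e+\Theta^{-1}\sum_ie^{-|u_i|}\int e^{-|v|}Y_i(v)\,dv.\tag{4.7}$$
The quantity $\Theta_i=\Theta-e^{-\tau u_i^+}$ does not involve $u_i$, and $\sum_je^{-|u_j|}\le\Theta_i\le\Theta$. Exchanging the integration variables $u_i$ and $v$ gives
$$\mathbb E\Big[\Theta_i^{-1}e^{-|u_i|}\int e^{-|v|}Y_i(v)dv\Big]=2\,\mathbb E\big[\Theta_i^{-1}e^{-|u_i|}\big].$$
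Summing over $i$ yields $\mathbb Ee^T\le e+2$.

Fix $i$ and $v$. Let $\mathsf p(u)=\prod(u-u_j)$, where the product is over $j\ne i$ with $|u_j-v|\le2$. By (2.1) and (4.4), $\deg\mathsf p\le Ch(v)$, and $P_i-2\log|\mathsf p|$ has derivative $O(h(v))$ on $[v-1,v+1]$. So this function oscillates by $O(1)$ on $W(v)$. Markov's polynomial inequality gives
$$\max_{W(v)}|\mathsf p'|\le C\,\frac{h(v)^2}{s(v)}\max_{W(v)}|\mathsf p|.\tag{4.8}$$
Consequently $P_i-Q\ge\max_{W(v)}(P_i-Q)-C-\omega(v)$ on a subinterval of $W(v)$ of length at least $c\,s(v)/h(v)^2$. Keep only this subinterval and the $i$th term in (4.7), and take logarithms. This proves (4.5).

For $v=u_i$, (4.5) gives $\max_{W(u_i)}|\mathsf p|\le e^{C\lambda(u_i)}|\mathsf p(u_i)|$. By (4.8), any zero of $\mathsf p$ in $W(u_i)$ is at distance at least $e^{-C\lambda(u_i)}$ from $u_i$. Particles outside $W(u_i)$ are at distance at least $s(u_i)\ge e^{-C\lambda(u_i)}$. This proves (4.6). ∎

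### 4.3 Proof of Proposition 4.1

By (2.1), $P(v)\le P_i(v)+(1+\theta)(|v|+|u_i|)$. Let $M=\min_i[(P_i-Q)(u_i)+C_1|u_i|]$, with $C_1$ a large constant. Then (4.5) gives, for all $v$ and $i$,
$$(P-Q)(v)\le M+C\lambda(v),\qquad (P_i-Q)(u_i)\ge M-C\lambda(u_i).\tag{4.9}$$

We now smear the particles. Put $r_i=e^{-C_2\lambda(u_i)}$, with $C_2$ so large that $4r_i\le s(u_i)$ and $4r_i\le|u_i-u_j|$ for $j\ne i$. By (4.4), $\sum r_i\le1$. The intervals $I_i=[u_i-r_i^2,u_i+r_i^2]$ are disjoint. Let $\sigma_i$ be the uniform probability measure on $[u_i-r_i^3,u_i+r_i^3]$, and let $\sigma=\sum\sigma_i$.

For $u\notin I_j$, (2.1) gives $|g*\sigma_j(u)-g(u-u_j)|\le Cr_j$. Hence
$$g*\sigma-Q\le M+C\lambda\quad\text{outside }\textstyle\bigcup_jI_j.\tag{4.10}$$

On $I_i$ we have $|P_i'|\le Ch(u_i)/r_i$, so $P_i=P_i(u_i)+O(1)$ there. On the same interval $|g*\sigma_i|\le C\log(1/r_i)$ and $|Q-Q(u_i)|\le\omega(u_i)$. Thus $g*\sigma-Q=(P_i-Q)(u_i)+O(\lambda(u_i))$ on $I_i$. The value of $P-Q$ at an endpoint of $I_i$ satisfies the same estimate. The two inequalities in (4.9) now give
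$$|g*\sigma-Q-M|\le C\lambda(u_i)\quad\text{on }I_i.\tag{4.11}$$

Suppose $x_m\le X$ and let $u_0\ge0$. We apply Lemma 3.1 with $\sigma_+=\sigma$, $\sigma_-=\nu$ and
$$\Lambda=C(T+\log\Theta+u_0),\qquad B=C,\qquad E=Cn\varepsilon_n .$$
The function $D$ is uniformly continuous, and the growth condition holds because $|m-n|\le1$. The two bounds on $D-M$ follow from (4.2), (4.3), (4.10) and (4.11). The last hypothesis is empty when $\varepsilon_n=0$. Otherwise $\nu$ has density at least $d_1e^{\gamma u}/2$ on $(-\infty,a+1]$, while $Ee^{-\gamma a}=C\varepsilon_n\delta^{-\gamma}\to0$. So it holds for large $n$.

Smearing changes $\sum_j f(u_j-u_0)$ by at most $\sup|f'|$. For $f\in\mathcal F$ we therefore obtain
$$\Big|\sum_jf(u_j-u_0)-\int f(u-u_0)\,d\nu(u)\Big|\le C_f\big(T+\log\Theta+u_0+\varepsilon_ne^{\gamma u_0}\big).$$
Take $u_0=\log\xi$, and let $f$ decrease from $1$ to $0$ on $[0,\log q]$ or on $[-\log q,0]$. This gives (4.1) with $\Theta$ in place of $\Xi_n$.

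Insert the upper bound, with $q=2$, into the identity $\Theta=1+\tau\int_1^\infty N(\xi)\xi^{-1-\tau}d\xi$. Since $\gamma<\tau$, we get $\Theta\le C(\Xi_n+T+\log\Theta)$. Hence $\Theta\le C(\Xi_n+T)$, and (4.1) follows. ∎

### 4.4 Rigidity

Suppose that (F$_A$) holds with $A\in[0,\infty)$. For $\epsilon>0$ and $L\in\mathbb N$, let $\mathcal E$ be the event
$$|j\xi_j^{-\gamma}-A|\le\epsilon\ \text{ for }L<j\le\sqrt n,\qquad j\xi_j^{-\gamma}\le L\ \text{ for }\sqrt n<j\le m.$$

**Lemma 4.3.** *For fixed $\epsilon$, the numbers $\eta_L=\limsup_n\mathbb P(\mathcal E^c)$ tend to $0$ as $L\to\infty$.*

*Proof.* We have $F_n(\xi)\le C\xi^\gamma$, so $\Xi_n$ is bounded. It suffices to show that, for fixed $T_0$, the event $\{T\le T_0,\ x_m\le X\}$ is contained in $\mathcal E$ when $L$ and then $n$ are large. If $A>0$ we may assume $\epsilon<A$.

On this event, (4.1) gives $N(\xi)\le C'\max(\xi,1)^\gamma$ with $C'=C'(T_0)$. Since $N(\xi_j)=j$, we get $j\xi_j^{-\gamma}\le C'$ for all $j>C'$. This gives the second condition.

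Let $\xi_*=n^{2/(3\gamma)}$. By (F$_A$) and (4.1) with $q$ close to $1$, there is a constant $\xi_0$ such that $|N(\xi)\xi^{-\gamma}-A|\le\epsilon$ on $[\xi_0,\xi_*]$ for large $n$. For large $L$, all $j>L$ have $\xi_j\ge\xi_0$. So the first condition holds whenever $\xi_j\le\xi_*$.

If $A>0$, this covers all $j\le\sqrt n$, because $N(\xi_*)\ge(A-\epsilon)n^{2/3}$. If $A=0$, the remaining $j\le\sqrt n$ satisfy $j\xi_j^{-\gamma}\le n^{-1/6}$. ∎

## 5 Comparison of conditional measures

For a weight $w$ on $(0,\infty)$, let $\Gamma_L[w]$ be the probability measure on $\{0<\xi_1<\dots<\xi_L\}$ with density proportional to $\Delta(\xi)^{\beta/2}\prod w(\xi_j)$. Vectors are ordered coordinatewise.

**Lemma 5.1.** *If $w_1$ is the product of $w_2$ and a nonnegative nonincreasing function, then $\int\Phi\,d\Gamma_L[w_1]\le\int\Phi\,d\Gamma_L[w_2]$ for every bounded increasing $\Phi$.*

*Proof.* By Preston's theorem [P], it suffices that the two densities satisfy $f_1(x\wedge y)f_2(x\vee y)\ge f_1(x)f_2(y)$ for all $x,y$. The ordered chamber is closed under $\wedge$ and $\vee$. The weights satisfy the inequality coordinate by coordinate. For each factor of $\Delta$, the only nontrivial case is that of nested pairs $a\le a'<b'\le b$, where
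$$(b'-a)(b-a')-(b-a)(b'-a')=(a'-a)(b-b')\ge0.\qquad∎$$

For $b=(b_j)_{j>L}$ with $b_j\in(0,\infty]$, put
$$w_b(\xi)=\xi^\alpha\prod_{j>L}\Big[(1-\xi/b_j)^+\big(1-(\xi/b_j)^\theta\big)^+\Big]^{\beta/2}.$$
By Lemma 5.1, for any fixed positive continuous function $v$, the measure $\Gamma_L[vw_b]$ is stochastically increasing in $b$.

Let $Z^{(L)}$ have law $\Gamma_L[w_b]$ with $b_j=j^{1/\gamma}$. The product converges because $\tau>\gamma$. Extend $Z^{(L)}$ by entries $+\infty$, and fix a subsequential limit $Z$, as $L\to\infty$, in the compact space $[0,\infty]^{\mathbb N}$. This construction does not involve $V$.

We shall use one fact about the linear potential $V(x)=x$ [CR, FW]. Its equilibrium measure is the image of the Fuss–Catalan law with parameter $\theta$ under $t\mapsto\theta t^{1/\theta}$. So it satisfies (D), with
$$d_1=\frac{\theta^{1/(1+\theta)}}{\pi}\sin\frac\pi{1+\theta},\qquad a_n=n^{-1-1/\theta}.\tag{5.1}$$

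**Proposition 5.2.** *Suppose that (F$_A$) holds and $V(x)-V(0)=o(x^\gamma)$. If $A>0$, then $(\xi_1,\dots,\xi_k)\to A^{-1/\gamma}(Z_1,\dots,Z_k)$ in distribution for every $k$. If $A=0$, then $\xi_1\to\infty$ in probability. Almost surely, $Z_1>0$ and $Z_j^\gamma/j\to1$.*

*Proof.* Given $(\xi_j)_{j>L}$, the first $L$ particles have law $\Gamma_L[v_nw_b]$. Here $b_j=\xi_j$ for $j\le m$, $b_j=\infty$ for $j>m$, and
$$v_n(\xi)=\exp\big(-\tfrac\beta2n\,(V(n^{-1/\gamma}\xi)-V(0))\big)\to1\quad\text{locally uniformly.}$$

Let $0<\epsilon<A$. The event $\mathcal E$ depends only on $b$. On it $b^-\le b\le b^+$, where
$$b_j^\mp=\Big(\frac j{A\pm\epsilon}\Big)^{1/\gamma}\quad(j\le\sqrt n),\qquad
b_j^-=(j/L)^{1/\gamma},\quad b_j^+=\infty\quad(j>\sqrt n).$$
Fix $L$ and let $n\to\infty$. The weights $v_nw_{b^\mp}$ are supported in a fixed bounded interval and are at most $C\xi^\alpha$. The product of their factors with $j>\sqrt n$ tends to $1$. By dominated convergence and scaling, $\Gamma_L[v_nw_{b^\mp}]$ tends to the law of $(A\pm\epsilon)^{-1/\gamma}Z^{(L)}$.

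Let $\Phi:[0,\infty]^k\to[0,1]$ be continuous and increasing, with $k\le L$. Monotonicity gives
$$\begin{aligned}
\liminf_n\mathbb E\Phi(\xi)&\ge\mathbb E\Phi\big((A+\epsilon)^{-1/\gamma}Z^{(L)}\big)-\eta_L,\\
\limsup_n\mathbb E\Phi(\xi)&\le\mathbb E\Phi\big((A-\epsilon)^{-1/\gamma}Z^{(L)}\big)+\eta_L .
\end{aligned}\tag{5.2}$$
Let $L\to\infty$ along the subsequence defining $Z$, and then let $\epsilon\to0$. By Lemma 4.3, $\mathbb E\Phi(\xi)\to\mathbb E\Phi(A^{-1/\gamma}Z)$. Such functions $\Phi$ determine probability measures on the compact space $[0,\infty]^k$, so the convergence follows.

Apply this to $V(x)=x$. Taking $\Phi=\min(1,\xi_1/t)$ in (5.2) and letting $t\downarrow0$ gives $\mathbb P(Z_1>0)\ge1-\eta_L$ for all $L$. By the portmanteau theorem,
$$\mathbb P\big(|jZ_j^{-\gamma}-1|\le\epsilon/A\text{ for all }j>L\big)\ge1-\eta_L .$$
This proves the assertions about $Z$.

If $A=0$, the first inequality in (5.2) still holds for every $\epsilon>0$. Since $Z_1>0$, letting $L\to\infty$ and $\epsilon\to0$ gives $\xi_1\to\infty$. ∎

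## 6 Proof of main results

### Proof of Theorem 1.3

Sufficiency follows from Lemma 2.2(3) and Proposition 5.2.

Conversely, assume (1.6). Since $Z_j^\gamma/j\to1$, the variables $N(2)$ are tight, and for each $\epsilon>0$,
$$\lim_{\xi\to\infty}\limsup_n\mathbb P\big(|N(\xi)\xi^{-\gamma}-A|>\epsilon\big)=0.\tag{6.1}$$

We first show that $F(x)/x^\gamma$ is bounded. Otherwise there are $t_l\to0$ with
$$M_l:=F(t_l)t_l^{-\gamma}=\max_{x\ge t_l}F(x)x^{-\gamma}\to\infty .$$
For $n=\lfloor t_l^{-\gamma}\rfloor$ we have $\Xi_n\le CM_l$ and $F_n(1)\ge M_l/2$. Then (4.1) gives $N(2)\ge M_l/2-C(T+\log M_l)$ with probability tending to $1$. This contradicts tightness.

Hence $\Xi_n$ is bounded. By (4.1), (6.1) and the tightness of $T$, for all large fixed $\xi$,
$$\limsup_nF_n(\xi/q)\le(A+2\epsilon)\xi^\gamma,\qquad \liminf_nF_n(q\xi)\ge(A-2\epsilon)\xi^\gamma .$$
Since $F$ is monotone and $(n+1)/n\to1$, the upper and lower limits of $F(x)/x^\gamma$ at $0$ lie in $[q^{-\gamma}(A-2\epsilon),\,q^\gamma(A+2\epsilon)]$. Let $\epsilon\downarrow0$ and $q\downarrow1$. ∎

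### Proof of Theorem 1.1 and of Theorem 1.2(1)

Let $\beta=2$. Assume (D) or (H), together with (F$_A$) for some $A>0$. Write $\mathbb P_{m,\alpha'}$ and $\mathbb E_{m,\alpha'}$ for the ensemble of $m$ particles with weight $x^{\alpha'}e^{-nV}$. Put $t_j=x_j/a_n$. By (1.2) and Proposition 5.2, the sequence $(t_j)$ has a limit law that does not depend on $V$.

Andréief's identity gives the Heine formulas
$$p_n(z)=\mathbb E_{n,\alpha}\prod_j(z-x_j),\qquad q_n(\zeta)=\mathbb E_{n,\alpha}\prod_j(\zeta-x_j^\theta),$$
$$\mathcal K_n(z,\zeta)=\frac{\mathcal Z_{n-1}}{\mathcal Z_n}\,\mathbb E_{n-1,\alpha}\prod_j(z-x_j)(\zeta-x_j^\theta),$$
where $\mathcal Z_m$ is the partition function of $m$ ordered particles with weight $x^\alpha e^{-nV}$. With $\mathcal P(z,\zeta)=\prod_j(1-z/t_j)(1-\zeta/t_j^\theta)$, they become
$$\begin{gathered}
\frac{p_n(a_nz)}{p_n(0)}=\mathbb E_{n,\alpha+1}\mathcal P(z,0),\qquad
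\frac{q_n(a_n^\theta\zeta)}{q_n(0)}=\mathbb E_{n,\alpha+\theta}\mathcal P(0,\zeta),\\
\frac{\mathcal K_n(a_nz,a_n^\theta\zeta)}{\mathcal K_n(0,0)}=\mathbb E_{n-1,\alpha+1+\theta}\mathcal P(z,\zeta).
\end{gathered}\tag{6.2}$$

**Convergence of the ratios.** On $\mathcal E$ we have $\sum_{j>L}\xi_j^{-\tau}\le CL^{1-\tau/\gamma}+o(1)$ as $n\to\infty$. So Lemma 4.3 and Proposition 5.2 show that $\mathcal P(z,\zeta)$ converges in distribution under each $\mathbb P_{m,\alpha'}$. The limit is a convergent infinite product whose law does not depend on $V$.

We check uniform integrability in the third formula of (6.2). For $|z|,|\zeta|\le r$ we have $|\mathcal P(z,\zeta)|\le\Psi:=\mathcal P(-r,-r)$. Write $\mathbb E=\mathbb E_{n-1,\alpha+1+\theta}$, and let $\widetilde{\mathbb P}$ be this ensemble reweighted by $\Psi/\mathbb E\Psi$. Its weight is that of $\mathbb P_{n-1,\alpha}$ times the increasing function $(t+r)(t^\theta+r)$. Since $\Psi$ is decreasing in the particles, Lemma 5.1 gives
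$$\frac1{\mathbb E\Psi}=\widetilde{\mathbb E}\,\Psi^{-1}\ge\mathbb E_{n-1,\alpha}\Psi^{-1},\qquad
\frac{\mathbb E[\Psi\mathbf 1_{\Psi>y}]}{\mathbb E\Psi}=\widetilde{\mathbb P}(\Psi>y)\le\mathbb P_{n-1,\alpha}(\Psi>y).$$
As $\Psi$ is tight under $\mathbb P_{n-1,\alpha}$, it is uniformly integrable under $\mathbb E$. The first two formulas are handled in the same way, with $\Psi=\mathcal P(-r,0)$ or $\mathcal P(0,-r)$ and comparison with $\mathbb P_{n,\alpha}$.

By Vitali's theorem, all three ratios in (6.2) converge locally uniformly to entire functions that do not depend on $V$.

**The normalization.** Let $c_n=a_n^{\alpha+1}e^{-nV(0)}\mathcal K_n(0,0)$. Integrating out $x_2,\dots,x_n$ gives
$$\mathbb P_{n,\alpha}(t_1\le s)=c_n\int_0^sx^\alpha e^{-n(V(a_nx)-V(0))}\;\mathbb E_{n-1,\alpha+1+\theta}\prod_j\Big(1-\frac x{t_j}\Big)^+\Big(1-\frac{x^\theta}{t_j^\theta}\Big)^+dx .$$
Choose for $s>0$ a continuity point of the limit law of $t_1$. The left side converges. The integral converges by dominated convergence, and its limit is positive because $Z_1>0$. Neither limit depends on $V$. Hence $c_n$ has a finite limit independent of $V$.

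Together with Lemma 2.2(3), this shows that the left sides of (1.3) and (1.4) converge, with the stated uniformity, to limits independent of $V$.

**Identification.** We may now take $V(x)=x$. By (5.1), the limit (1.3) is then Borodin's theorem for the Laguerre weight [Bo, Section 4]. For the weight $x^\alpha e^{-x}$, the polynomials $p_n$ and $q_n$ are proportional to [Ca, Ko]
$$\sum_{j=0}^n\frac{z^j}{j!}\sum_{i=0}^j(-1)^i\binom ji\frac{\Gamma\big(n+\frac{i+\alpha+1}\theta\big)}{\Gamma\big(\frac{i+\alpha+1}\theta\big)}
\qquad\text{and}\qquad
\sum_{j=0}^n\binom nj\frac{(-z)^j}{\Gamma(\alpha+1+\theta j)} .$$
Replace $z$ by $zn^{-1/\theta}$ in the first and by $z/n$ in the second, and divide by the values at $0$. The coefficients then converge to those in (1.4). This proves Theorem 1.1 and the sufficiency in Theorem 1.2(1).

**Necessity.** Suppose that (1.3) holds for some potential and some $A$. By Hadamard's inequality and dominated convergence in the Fredholm series, the joint generating functions of the numbers of $t_j$ in bounded intervals of $[0,\infty)$ converge. The limits are those of the determinantal process with kernel $x^\alpha\mathcal K(x,y^\theta)$. The same is true for the linear potential, for which (1.6) is known. So (1.6) holds for $V$. Under (H), Theorem 1.3 now gives (F$_A$). ∎

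### Proof of Theorem 1.2(2)

Start from the measure $\gamma x^{\gamma-1}dx$ on $[0,1]$. For $l\ge2$ let $y_l=4^{-l}$, and cut $[y_l,2y_l]$ into $l$ equal cells. Spread the mass of each cell uniformly over its leftmost subinterval of length $y_l/l^2$. Call the resulting measure $\mu$, with support $S$ and potential $U$, and set
$$V(x)=U(x)+\operatorname{dist}(x,S)^\eta .$$

Then $F(x)/x^\gamma\to1$, and the density of $\mu$ is at most $Cx^{\eta-1}$. By Lemma 2.2(2), $V$ is $\eta$-Hölder. It has the required growth, and $\mu$ is its equilibrium measure by the characterization in Section 2.2.

For $y$ comparable to $y_l$ and $0<h\le1$,
$$\mu([y,ye^h])\le Cy^\gamma\min(lh,\,h+1/l)\le Cy^\gamma h^{1/2}.$$
With (2.5) this gives $|U(x)-U(0)|\le Cx^\gamma$.

Take $n=\lfloor y_l^{-\gamma}\rfloor$ and $w=x^\alpha e^{-nV}$. The density of $x_1$ is $w$ times a nonincreasing function. The interval $[y_l/2,y_l]$ lies in $S$. All but a fraction $3/l$ of $[y_l,2y_l]$ is at distance at least $y_l/l^2$ from $S$. Since $\eta<\gamma$,
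$$\mathbb P(y_l\le x_1\le2y_l)\le\frac{\int_{y_l}^{2y_l}w}{\int_{y_l/2}^{y_l}w}\le C\Big(\frac1l+e^{-n(y_l/l^2)^\eta}\Big)\to0.\tag{6.3}$$

Suppose that (1.3) held for some $A$. As in the preceding proof, $\mathbb P(x_1>sa_n)$ would tend to the gap probability of the limit process on $[0,s]$. By its Fredholm series, this function is real analytic in $s>0$. It is nonconstant because $0<Z_1<\infty$, so it is strictly decreasing. Since $y_l/a_n$ tends to a positive constant, this contradicts (6.3). ∎

### Proof of Corollary 1.4

We may assume $s\le\tau$. If $0\notin S$, then (F$_0$) is clear, so let $0\in S$.

By Lemma 2.2(1), $U(x)-U(0)\le Cx^s$ on $[0,\max S]$, and $|U(x)-U(0)|\le Cx^s$ on $S$. In a bounded gap $(x',x'')$, concavity in $x^\tau$ gives
$$U(x)-U(0)\ge-C(x')^s-C(x'')^s(x/x'')^\tau\ge-2Cx^s .$$
So the integral in (1.7) converges absolutely. Define $A$ by that formula.

For $f\in C_c^\infty(\mathbb R)$, Lemma 2.1 and (2.5) give
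$$e^{-\gamma u}\int f(\log y-u)\,d\mu(y)=\int\big(U(e^v)-U(0)\big)e^{-\gamma v}\cdot e^{\gamma(v-u)}\mathcal Lf(v-u)\,dv .$$
The function $e^{\gamma t}\mathcal Lf(t)$ is bounded. By the definition of $\Pi$, it tends to $\pi^{-2}\gamma^2\sin^2(\pi\gamma)\int f(w)e^{\gamma w}dw$ as $t\to+\infty$. As $u\to-\infty$, the right side therefore tends to $A\gamma\int f(w)e^{\gamma w}dw$.

Hence $A\ge0$ and $x^{-\gamma}\mu((x/2,x])\to A(1-2^{-\gamma})$. Summing over dyadic intervals gives (F$_A$). The remaining assertions follow from Theorems 1.2 and 1.3 and Proposition 5.2. ∎
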